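\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{example}[proposition]{Example}
\newenvironment{proof}{\noindent{\bf Proof}:}{\vskip 5mm}
\numberwithin{equation}{section}
\newcommand{\zz}{{\bf Z}}
\newcommand{\qq}{{\bf Q}}
\newcommand{\af}{{\bf A}}
\newcommand{\pp}{{\bf P}}
\newcommand{\gm}{{\bf G}_m}
\newcommand{\one}{{\bf 1}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cF}{{\cal F}}
\newcommand{\oo}{\otimes}
\newcommand{\ih}{\underline{Hom}}
\DeclareMathOperator*{\colim}{colim}
\begin{document}
\begin{center}
{\Large\bf Cancellation theorem for general\\[1mm] finite correspondences}\\
\vskip 4mm
{\em Claude. Autonomous unpublished manuscript}
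\end{center}
\vskip 4mm
\tableofcontents

\section{Introduction}
Let $k$ be a field of exponential characteristic $p$. Denote by $Et$ the category of finite \'etale correspondences over $k$, which is built from the spans $X\leftarrow E\to Y$ of smooth schemes with $E\to X$ finite \'etale. Consider any category $\cA$ which receives $Et$ and whose morphisms $X\to Y$ are supported on schemes finite over $X$ (Definition \ref{def}). Voevodsky's category $SmCor(k)$ is of this kind. So are framed correspondences, $Et$ itself, and the spans defined by any condition on the singularities of the fibers which allows reduced points and is stable under composition. Let $D(\cA)$ be the category of $\af^1$-invariant Nisnevich sheaves of spectra with $\cA$-transfers, so that $D(SmCor(k))=DM^{eff}(k)$. We show that for every field $k$, every such $\cA$ and all $K,K'$ in $D(\cA)[1/p]$ the map
$$Hom(K,K')\to Hom(K(1),K'(1))$$
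is bijective. We also identify $D(\cA)[1/p]$ with the modules over a commutative algebra in $SH^{eff}(k)[1/p]$.

The \'etale transfers and the inversion of $p$ are both needed. A tensor category of motives in which cancellation holds always has finite \'etale transfers (Proposition \ref{nec1}), and for $p>1$ cancellation fails $p$-locally in $D(Et)$ (Proposition \ref{nec2}). As an application we obtain cancellation for rational \'etale motives {\em without} transfers in positive characteristic.

For $SmCor(k)$ and perfect $k$ the theorem is due to Voevodsky \cite{Voe}, with integral coefficients. It was later proved for Milnor--Witt correspondences \cite{FO}, for framed correspondences \cite{AGP,EHKSY}, for an axiomatic class of cohomological correspondences \cite{DK} and for finite flat correspondences \cite{BacF}. Imperfect fields are treated in \cite{Sus,Dru,Gar}. These results all go back to the construction of \cite{Voe}, in which a correspondence is cut by the divisor of a function such as $t^{n+1}-f$. The intersection is finite but usually ramified. The method therefore requires transfers along ramified covers, and it does not apply to $Et$ or to the categories of Example \ref{ex2} in general. For $Et$, Bachmann \cite{BacM} proved that inverting the twist gives $SH(k)$. Descriptions of stable categories of motives by modules were obtained in \cite{RO,HKO,EKo} using resolution of singularities or alterations. We use neither.

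We take the framed cancellation theorem as an input and do not reprove it. In Section 2 we set up the categories. In Section 3 we show that the relative Frobenius is invertible in $D(Et)[1/p]$. The corresponding statement in $SH(k)[1/p]$ is due to Elmanto and Khan \cite{EK}, and the new point is that no suspension is needed. In Section 4 we show that, up to Frobenius, finite supports can be replaced by \'etale ones. In Section 5 we prove the main theorem \ref{main}, first passing from framed correspondences down to $Et$ and then from $Et$ up to $\cA$. We do not determine which categories $\cA$ satisfy cancellation at the prime $p$.

Throughout, $Sm$ is the category of smooth separated $k$-schemes of finite type. Categories are $\infty$-categories, and $Hom$ is the group of homotopy classes. Stalks are taken at the henselian local rings of smooth schemes. A smooth scheme {\em has coordinates} if it is affine and \'etale over some $\af^d$.

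\section{Categories of finite correspondences}
Let $\cS$ be the category of $\af^1$-invariant Nisnevich sheaves of spectra on $Sm$. We view a presheaf of spectra as an object of $\cS$ by localizing it, and a presheaf of sets or groupoids by first applying $\Sigma^\infty_+$. Let $G$ be the object defined by the pointed scheme $(\gm,1)$. Put $T=G[1]\cong(\pp^1,\infty)$ and $K(1)=G\oo K[-1]$. We use the following results of Morel.
\begin{enumerate}
\item[(M1)] The localization preserves connective objects. Hence $\cS$ has a non-degenerate $t$-structure whose heart consists of the strictly $\af^1$-invariant sheaves \cite[\S6]{Mor05}.
\item[(M2)] For such a sheaf $A$ and a dense open $U\subset X$ the map $A(X)\to A(U)$ is injective. It is bijective if $X-U$ has codimension $\ge2$ (\cite[\S6.4]{Mor05}, see also \cite{CTHK}).
\item[(M3)] Let $k$ be perfect. Then $\ih(G,-)$ is $t$-exact \cite[\S4.3]{Mor04}. One has $\pi_0G=K_1^{MW}$ and $End(G)=GW(k)$, and the map $t\mapsto t^n$ has class $n_\epsilon=\sum_{i=0}^{n-1}\langle(-1)^i\rangle$ \cite[Ch.~3, 6]{Mor12}.
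\end{enumerate}

The spans $X\leftarrow E\to Y$ with $E\to X$ finite \'etale form a groupoid, which is a commutative monoid under disjoint union. Let $Et(X,Y)$ be its group completion, a connective spectrum. With the usual composition of spans and the product of schemes, $Et$ is an additive symmetric monoidal category. We write $tr:X\to E$ for the span $X\leftarrow E=E$.

Let $\cF$ be the category whose objects are the finite morphisms $Z\to X$ with $X$ in $Sm$, written $Z/X$. A morphism $Z/X\to Z'/X'$ consists of a morphism $X\to X'$ and an $X$-morphism $Z'_X\to Z$. Thus a presheaf on $\cF$ is contravariant in $X$ and covariant in $Z$. For a presheaf of spectra $B$ on $\cF$ and $Y$ in $Sm$ define presheaves on $Sm$ by
$$B\langle Y\rangle(X)=\colim_{Z\to Y}B(Z/X),\qquad B^{et}\langle Y\rangle(X)=\colim_{E\to Y}B(E/X).$$
The first colimit runs over the finite $X$-schemes equipped with a $k$-morphism to $Y$, and the second over the finite \'etale ones. Both are filtered, and both constructions preserve colimits in $B$. If $B$ is represented by $Z/X$, they are the suspension spectra of the presheaves of sets
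\begin{align*}
Map(Z,Y)&:V\mapsto\coprod_{V\to X}Hom(Z_V,Y),\\
Map^{et}(Z,Y)&:V\mapsto\coprod_{V\to X}\ \colim_{E\to Y}Hom_V(Z_V,E),
\end{align*}
where $E$ is finite \'etale over $V$. Note that $E/X\mapsto E$ is a functor from the \'etale objects of $\cF$ to $Et$. It takes a morphism $E/X\to E'/X'$ to the span $E\leftarrow E'_X\to E'$.

\begin{definition}\label{def}
A category of finite correspondences is an additive symmetric monoidal category $\cA$, with tensor product additive in each variable, together with an additive symmetric monoidal functor $Et\to\cA$ which is the identity on objects. We require that there be a presheaf of spectra $B$ on $\cF$ with the following identifications, natural in $Y\in Sm$.
\begin{enumerate}
\item[(F1)] One has $\cA(-,Y)\cong B\langle Y\rangle$ as presheaves on $Sm$.
\item[(F2)] On \'etale objects $B$ is the presheaf $E/X\mapsto\cA(E,pt)$, and the map $B^{et}\langle Y\rangle\to B\langle Y\rangle$ is given on the term $y:E\to Y$ by $a\mapsto(a\oo y)\circ\Delta_E\circ tr$.
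\end{enumerate}
\end{definition}
One should think of $B(Z/X)$ as the correspondences from $X$ with support $Z$.

\begin{example}\rm\label{ex1}
For $SmCor(k)$ let $B(Z/X)$ be the group of relative cycles on $Z$ over $X$. It is a presheaf on $\cF$ because push-forward of relative cycles commutes with base change \cite[Prop.~3.6.2]{SV}. For \'etale $E$ one has $B(E/X)=\zz^{\pi_0(E)}=SmCor(E,pt)$.
\end{example}

\begin{example}\rm\label{ex2}
Let $P$ be a class of finite flat morphisms which is defined by a condition on the local rings of the geometric fibers, contains the finite \'etale morphisms and is closed under composition. Take the group completed category of spans $X\leftarrow Z'\to Y$ with $Z'\to X$ in $P$. Let $B(Z/X)$ be the group completion of the groupoid of such $Z'\to X$ equipped with an $X$-morphism $Z'\to Z$. Condition (F2) holds because, for $E$ \'etale over $X$, the geometric fibers of $Z'\to E$ and of $Z'\to X$ have the same local rings. One may take for $P$ the \'etale, syntomic, Gorenstein or all finite flat morphisms. One may also ask that the lengths of the local rings lie in a given multiplicative monoid of positive integers, for instance that they be odd.
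\end{example}

\begin{example}\rm\label{ex3}
Let $Fr$ be the group completed category of framed correspondences \cite[\S4]{EHKSY}. A framed correspondence is a span with $Z'\to X$ finite syntomic, together with a trivialization of its cotangent complex in $K(Z')$. There are symmetric monoidal functors from \'etale spans to framed ones and from framed spans to syntomic ones. Define $B$ as in Example \ref{ex2}, after pulling the groupoid back along the map from framed to unframed finite syntomic $X$-schemes. Condition (F2) holds because the cotangent complexes of $Z'$ over $E$ and over $X$ coincide.
\end{example}

Let $P(\cA)$ be the category of additive presheaves of spectra on $\cA$, with the Day convolution. Let $D(\cA)$ be the full subcategory of those whose restriction to $Sm$ lies in $\cS$. We write $Y$ for the object represented by $Y$ in either category.

\begin{lemma}\label{loc}
The localization $P(\cA)\to D(\cA)$ is symmetric monoidal and commutes with restriction to $Sm$. The forgetful functor $D(\cA)\to\cS$ is conservative and preserves limits and colimits. The schemes with coordinates are compact generators of $D(\cA)$.
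\end{lemma}
\begin{proof}
The localization inverts the projections $Y\times\af^1\to Y$ and the augmentations of the \v Cech nerves of Nisnevich covers $Y'\to Y$. These maps are stable under products with smooth schemes, so it is monoidal. Restriction to $Sm$ preserves colimits of presheaves. It is therefore enough to check that it takes these maps to isomorphisms in $\cS$.

A projection goes to an $\af^1$-homotopy equivalence, the homotopy being induced by the multiplication of $\af^1$. For a cover we may assume by (F1) that $B$ is represented by some $Z/X$. Over a henselian local ring $R$ the scheme $Z_R$ is a finite sum of henselian local schemes. Hence $Y'(Z_R)\to Y(Z_R)$ is surjective, and its \v Cech nerve is a resolution. The remaining assertions are formal.
\end{proof}

Let $r:D(\cA)\to D(Et)$ be the restriction and $l$ its symmetric monoidal left adjoint. Then $R_\cA=r(\one)$ is a commutative algebra in $D(Et)$, and there is a natural map
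\begin{equation}\label{ass}
R_\cA\oo M\to rl(M).
\end{equation}

\begin{lemma}\label{day}
For $M=Y$ the map (\ref{ass}) is, as a map in $\cS$, the map $B^{et}\langle Y\rangle\to B\langle Y\rangle$.
\end{lemma}
\begin{proof}
For $N$ in $P(Et)$, multiplication by $y:E\to Y$ followed by the transfer gives a natural map
$$\colim_{y:E\to Y}N(E)\to(N\oo Y)(X).$$
Both sides preserve colimits in $N$. For $N=X'$ both are the group completion of the groupoid of finite \'etale $X$-schemes with a morphism to $X'\times Y$. So the map is an isomorphism. Apply this to $N=\cA(-,pt)$ and use (F2) and Lemma \ref{loc}.
\end{proof}

By (M1) and Lemma \ref{loc}, the smooth schemes generate the connective part of a non-degenerate $t$-structure on $D(Et)$. The forgetful functor to $\cS$ is $t$-exact, and the tensor product of connective objects is connective. Objects of the heart are strictly $\af^1$-invariant sheaves with finite \'etale transfers.

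\section{Inverting the Frobenius morphism}
In this section $p>1$. Let $Y^{(p)}$ be the base change of $Y$ along the Frobenius of $k$, and let $Y\to Y^{(p)}$ be the relative Frobenius. If $E\to X$ is \'etale then $E=X\times_{X^{(p)}}E^{(p)}$. Hence the relative Frobenius is a natural transformation of endofunctors of $Et$.

Let $X$ have coordinates $(a,b_2,\dots,b_d)$. Call the morphism
$$f:X'=Spec\,{\cal O}(X)[x]/(x^p-a)\to X$$
{\em elementary}. The scheme $X'$ has coordinates $(x,b_2,\dots,b_d)$. The relative Frobenius of a scheme with coordinates is a composition of elementary morphisms.

\begin{lemma}\label{retract}
Every smooth affine $X$ is a retract of $X_0^{(p)}$ for some smooth affine $X_0$.
\end{lemma}
\begin{proof}
Descend $X$ to a smooth affine scheme $X_1$ over a subfield $k_1\subset k$ which is finite over $k^p$. Let $X_0$ be the Weil restriction of $X_1$ to $k^p$. A section of the counit $X_0\oo_{k^p}k_1\to X_1$ is the same as a $k_1$-morphism $X_1\oo_{k^p}k_1\to X_1$ which extends the identity of the closed subscheme $X_1$. This subscheme is defined by a nilpotent ideal, so an extension exists by smoothness. Now extend scalars to $k$ and identify $k^p$ with $k$.
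\end{proof}

The next lemma is a form of the argument used in the stable category in \cite{EK}.

\begin{lemma}\label{split}
If $f$ is elementary then $G\oo X'\to G\oo X$ is a split epimorphism in $\cS[1/p]$. The endomorphism $t\mapsto t^p$ of $G$ is invertible in $\cS[1/p]$.
\end{lemma}
\begin{proof}
The second assertion can be checked over ${\bf F}_p$, where (M3) applies. For $p=2$ one has $p_\epsilon=2$. For odd $p$ one has $p_\epsilon=m+(m-1)\langle-1\rangle$ with $m=(p+1)/2$, and its product with $m-(m-1)\langle-1\rangle$ is $p$.

Let $\Gamma\subset\pp^1_X$ be the divisor $x=a$ and let $\pi$ be the endomorphism $x\mapsto x^p$ of $\pp^1_X$. The scheme-theoretic preimage $\pi^{-1}(\Gamma)$ is $X'$, which is smooth over $k$. Trivialize the normal bundles by $x^p-a$ and $x-a$. Homotopy purity \cite[\S3, Th.~2.23]{MV} then identifies the map
$$\pp^1_X/(\pp^1_X-X')\to\pp^1_X/(\pp^1_X-\Gamma)$$
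induced by $\pi$ with $T\oo f$. Its composition with the collapse map from $\pp^1_X/\infty_X$ equals
$$\pp^1_X/\infty_X\xrightarrow{\ \pi\ }\pp^1_X/\infty_X\to\pp^1_X/(\pp^1_X-\Gamma).$$
The first arrow is invertible by the second assertion. The second arrow is invertible because $\pp^1_X-\Gamma\cong\af^1_X$.
\end{proof}

For a sheaf $A$ in the heart put $A_{-1}(X)=Hom(G\oo X,A)$.

\begin{lemma}\label{inj}
Let $A$ be in the heart of $D(Et)[1/p]$ and assume that $A_{-1}=0$. If $f$ is elementary then $f^*:A(X)\to A(X')$ is injective.
\end{lemma}
\begin{proof}
The coordinates $b_i$ make $X$ and $X'$ smooth affine curves over $V=\af^{d-1}$. Let $C$ and $C'$ be their $p$-th symmetric powers over $V$. These are smooth and classify the relative effective divisors which are finite of degree $p$. Let $C_0\subset C$ and $C_0'\subset C'$ be the dense open subsets over which the universal divisors ${\cal E}$ and ${\cal E}'$ are \'etale.

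For $\alpha\in A(X)$ let $\sigma\in A(C_0)$ be the transfer of the pull-back of $\alpha$ to ${\cal E}$. We claim that $\sigma$ extends to $C$. The complement of $C_0$ is the image of the smooth scheme $X\times_VSym^{p-2}_VX$ under $(x,D)\mapsto2x+D$. It is therefore geometrically reduced and generically smooth. The obstruction to extending a section across a smooth divisor $H$ with trivial normal bundle lies in $Hom(T\oo H,A[1])=A_{-1}(H)=0$. The claim now follows from (M2).

Suppose that $f^*\alpha=0$, and let $g:C'\to C$ be induced by $f$. Since $f$ is radicial, $g$ takes $C'_0$ to $C_0$, and $f$ identifies ${\cal E}'$ with $g^*{\cal E}$ over $C_0'$. So the restriction of $g^*\sigma$ to $C_0'$ is a transfer of $f^*\alpha$. By (M2) we get $g^*\sigma=0$.

The fibers of the finite flat morphism $f$ define a morphism $v:X\to C'$. On geometric points $gv$ is $x\mapsto p\cdot x$. Since $X$ is reduced, $gv$ is the composition of the diagonal $X\to X\times_V\dots\times_VX$ with the quotient map to $C$. The pull-back of $\sigma$ to this product is $\sum_ipr_i^*\alpha$, as one checks on the dense open subset where the $p$ points are distinct. We conclude that $p\alpha=v^*g^*\sigma=0$, and so $\alpha=0$.
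\end{proof}

\begin{proposition}\label{frob}
For every smooth $Y$ the relative Frobenius $Y\to Y^{(p)}$ is an isomorphism in $D(Et)[1/p]$.
\end{proposition}
\begin{proof}
For $M$ in $D(Et)[1/p]$ put $M^\phi(X)=M(X^{(p)})$. The projection $X^{(p)}\to X$ is a universal homeomorphism and identifies the small Nisnevich sites. Hence $M\mapsto M^\phi$ is a $t$-exact endofunctor. The relative Frobenius gives a natural map $\phi_M:M^\phi\to M$, and one has $\phi_{M^\phi}=(\phi_M)^\phi$. We have to show that $\phi_M$ is always invertible, and it is enough to do so for $M$ in the heart.

Let $A$ be the kernel or the cokernel of $\phi_M$. Then $\phi_A=0$. For the cokernel this is clear. For the kernel, $\phi_A$ is the restriction of $(\phi_M)^\phi$ to its own kernel $A^\phi$. It remains to show that $\phi_A=0$ implies $A=0$.

Let $X$ have coordinates. The relative Frobenius of $\gm\times X$ induces a map $G\oo X\to G\oo X^{(p)}$, which is a split epimorphism in $\cS[1/p]$ by Lemma \ref{split}. The resulting map $A_{-1}(X^{(p)})\to A_{-1}(X)$ is thus both injective and zero. So the sheaf $X\mapsto A_{-1}(X^{(p)})$ vanishes, and $A_{-1}=0$ by Lemma \ref{retract}. Now Lemma \ref{inj} shows that $A(X^{(p)})\to A(X)$ is both injective and zero. Hence $A^\phi=0$, and $A=0$ by Lemma \ref{retract}.
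\end{proof}

\begin{cor}\label{perf}
Base change from $k$ to its perfect closure induces a symmetric monoidal equivalence of the categories $D(Et)[1/p]$.
\end{cor}
\begin{proof}
Under the identification $k^{1/p}\cong k$, base change to $k^{1/p}$ is the colimit preserving functor induced by $Y\mapsto Y^{(p)}$. By Proposition \ref{frob} it is isomorphic to the identity. Smooth schemes, \'etale spans and Nisnevich covers are finitely presented. So the category over the perfect closure is the colimit, in presentable categories, of the categories over the fields $k^{1/p^j}$.
\end{proof}

\section{Replacing finite supports by \'etale ones}
Let $W$ be a closed subset of a smooth scheme $X$ and let $U$ be its complement. For a presheaf of sets $F$ over $X$ write $F/U$ for the pointed presheaf $F/(F\times_XU)$. Its stalk at $R$ consists of the base point and of those elements of $F(R)$ whose image $Spec\,R\to X$ takes the closed point into $W$. The following lemma adapts the proof of the gluing theorem of Morel and Voevodsky \cite[\S3, Th.~2.21]{MV}.

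\begin{lemma}\label{glue}
Let $Z$ be finite over $X$, and let $Z_0\subset Z$ be a closed subscheme whose underlying set is the preimage of $W$. If $Y$ has coordinates then the restriction
$$Map(Z,Y)/U\to Map(Z_0,Y)/U$$
is an isomorphism in $\cS$.
\end{lemma}
\begin{proof}
Up to a Zariski local equivalence, $Map(Z_0,Y)$ is a colimit of smooth affine schemes $V$, and pull-back of presheaves preserves colimits. So fix a morphism $V\to X$ with $V$ affine and a morphism $f_0:(Z_0)_V\to Y$. Let $N(Y,f_0)$ be the presheaf over $V$ whose sections over $V'\to V$ are the extensions of $f_0$ to $Z_{V'}$. We need to show that $N(Y,f_0)/U\to V/U$ is an isomorphism in $\cS$.

Let $u:Y\to\af^d$ be \'etale. Suppose that $R$ is a henselian local ring over $V$ whose closed point lies over $W$. Then $Z_R$ is a finite sum of henselian local schemes, and all its closed points lie in $(Z_0)_R$. An extension of $uf_0$ to $Z_R$ therefore lifts to a unique extension of $f_0$. This shows that $N(Y,f_0)/U\to N(\af^d,uf_0)/U$ is bijective on stalks.

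Since $Z_V$ is affine, $uf_0$ extends to $Z_V$. Subtracting an extension identifies $N(\af^d,uf_0)$ with the presheaf of $d$-tuples of functions on $Z_{V'}$ which vanish on $(Z_0)_{V'}$. Multiplication by scalars contracts this presheaf onto $V$ by an $\af^1$-homotopy over $V$.
\end{proof}

Put $Y_j=Y^{(p^j)}$, with the relative Frobenius morphisms as transition maps. For $p=1$ this is the constant system $Y$.

\begin{proposition}\label{key}
Let $B$ be any presheaf of spectra on $\cF$ and let $Y$ have coordinates. Then
$$\colim_jB^{et}\langle Y_j\rangle\to\colim_jB\langle Y_j\rangle$$
is an isomorphism in $\cS$.
\end{proposition}
\begin{proof}
We may assume that $B$ is represented by $Z/X$. For $X'$ \'etale over $X$ let $K(X')$ be the cone in $\cS$ of
$$\colim_jMap^{et}(Z_{X'},Y_j)\to\colim_jMap(Z_{X'},Y_j).$$
These presheaves are obtained from the ones for $X$ by pull-back along $X'\to X$. Hence $K$ takes Nisnevich squares to push-out squares. Let $U\subset X$ be a maximal open subset with $K(U)=0$. Suppose that $U\ne X$. Give $W=X-U$ the reduced structure and let $w$ be a generic point of $W$.

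Let $E_w$ be the spectrum of the maximal \'etale $k(w)$-subalgebra of the ring of functions on $(Z_w)_{red}$. The morphism $(Z_w)_{red}\to E_w$ is a universal homeomorphism, and an isomorphism if $p=1$. Over the henselization of $X$ at $w$, the scheme $E_w$ lifts to a finite \'etale scheme $E$, and this morphism lifts to $q:Z\to E$. By spreading out we find an \'etale neighborhood $X'$ of $w$ such that:
\begin{enumerate}
\item $W'=X'\times_XW\to W$ is an open embedding;
\item $E$ and $q$ are defined over $X'$;
\item for $Z_0=(Z_{W'})_{red}$, the morphism $Z_0\to E_{W'}$ is a finite universal homeomorphism, and an isomorphism if $p=1$.
\end{enumerate}
Put $U'=X'-W'$. We will show that $K(U')\to K(X')$ is an isomorphism. By (1), $K$ then vanishes on the union of $U$ and the image of $X'$, which contradicts the choice of $U$. From now on we work over $X'$.

Let $R$ be a henselian local ring over $X'$ whose closed point lies over $W'$. By (3), the morphism $Z_R\to E_R$ is a universal homeomorphism on closed fibers. So every morphism from $Z_R$ to a finite \'etale $R$-scheme factors uniquely through $E_R$. It follows that
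$$Map(E,Y_j)/U'\to Map^{et}(Z,Y_j)/U'$$
is bijective on stalks. Now apply Lemma \ref{glue} to $E_{W'}\subset E$ and to $Z_0\subset Z$. It identifies the cone of $K(U')\to K(X')$ with the cone of
\begin{equation}\label{last}
\colim_jMap(E_{W'},Y_j)/U'\to\colim_jMap(Z_0,Y_j)/U'.
\end{equation}

For $p=1$ this map is bijective by (3). Let $p>1$. A $k$-morphism from a scheme $H$ to $Y_j$ is the same as a morphism $H\to Y$ lying over the $j$-th power of the Frobenius of $k$. In these terms the transition maps are given by composition with the absolute Frobenius of $H$. For a finite universal homeomorphism $h:H\to H'$ of noetherian ${\bf F}_p$-schemes there is a morphism $h':H'\to H$ such that $hh'$ and $h'h$ are powers of the absolute Frobenius. Hence $h$ induces a bijection on $\colim_jHom(-,Y_j)$. Applied to the base changes of $Z_0\to E_{W'}$, this shows that (\ref{last}) is an isomorphism of presheaves.
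\end{proof}

\begin{theorem}\label{mod}
Let $\cA$ be a category of finite correspondences. For $M$ in $D(Et)[1/p]$ and $N$ in $D(\cA)[1/p]$ the natural map
\begin{equation}\label{proj}
M\oo r(N)\to r(l(M)\oo N)
\end{equation}
is an isomorphism. The functor $r$ identifies $D(\cA)[1/p]$ with the category of $R_\cA$-modules in $D(Et)[1/p]$.
\end{theorem}
\begin{proof}
Let $C(M)$ be the cone of (\ref{ass}). This is a colimit preserving endofunctor of $D(Et)[1/p]$. If $Y$ has coordinates then
$$C(Y)\cong\colim_jC(Y_j)=0.$$
The isomorphism holds by Proposition \ref{frob}, and the vanishing by Lemma \ref{day} and Proposition \ref{key}. Hence $C=0$. This gives (\ref{proj}) for $N=l(M')$, and such objects generate $D(\cA)[1/p]$. The functor $r$ is conservative and preserves colimits, so the last assertion follows from the Barr--Beck theorem in the form \cite[Prop.~5.29]{MNN}.
\end{proof}

\section{Cancellation theorem}
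For $M$ in $D(\cA)$ let $Q_\cA(M)$ be the cone of the unit
$$M\to\ih(G,G\oo M).$$
The functor $Q_\cA$ preserves colimits, and cancellation means that it vanishes. We write $Q$ for $Q_{Et}$. The functor $r$ commutes with $\ih(G,-)$ by adjunction. After inverting $p$ it commutes with $G\oo-$ by (\ref{proj}). Hence
\begin{equation}\label{rq}
rQ_\cA(N)\cong Q(rN)\qquad\mbox{for $N$ in $D(\cA)[1/p]$.}
\end{equation}

We need three known facts about framed correspondences over a perfect field.
\begin{enumerate}
\item[(Fr1)] One has $Q_{Fr}=0$, and $D(Fr)$ is equivalent to $SH^{eff}(k)$ \cite[Th.~3.5.8, 3.5.14]{EHKSY}. This rests on \cite{AGP}.
\item[(Fr2)] Consequently $\pi_0R_{Fr}$ is the sheaf $GW$, by Morel's computation of the zeroth homotopy sheaf of the sphere \cite{Mor04,Mor12}.
\item[(Fr3)] The class in $GW$ of a finite \'etale algebra over a field is its trace form (\cite[Th.~1.9]{Hoy}, together with the comparison of transfers in \cite{EHKSY2}).
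\end{enumerate}

Let $\Pi$ be the sheaf $\pi_0$ of the unit of $D(Et)$. The first half of the next proof follows Serre's proof of the splitting principle for invariants of \'etale algebras \cite[\S24]{Ser}.

\begin{lemma}\label{pi0}
Let $k$ be perfect. If $p=2$ then $\Pi=\zz$. If $p\ne2$ then $\Pi\to\pi_0R_{Fr}=GW$ is an isomorphism.
\end{lemma}
\begin{proof}
For $p\ne2$, the class of the double cover $x^2=t$ minus $2$ is a pointed map $\gm\to\Pi$. By (M3) it extends to a morphism $e:K_1^{MW}\to\Pi$. For $p=2$ put $e=0$. Let $A$ be the cokernel of $(1,e):\zz\oo\one\oplus K_1^{MW}\to\Pi$, where $\zz\oo\one$ stands for the constant sheaf $\zz$. We show that $A=0$.

The sheaf $\Pi$ is the universal strictly $\af^1$-invariant sheaf which receives $\pi_0Et(-,pt)$. So it is enough to see that the class $a(E)\in A(X)$ of every finite \'etale $E\to X$ is zero. By (M2) we may work over function fields. The invariant $a$ is additive, and we use induction on the degree $n$. The case $n=1$ is clear. For $n=2$ and $p\ne2$ the vanishing holds by the definition of $e$. For $n=2$ and $p=2$ the cover is pulled back from the Artin--Schreier cover of $\af^1$, so its class is the class of the split cover.

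Let $n\ge3$. A separable field extension is simple. So it suffices to treat the universal cover of the scheme $V\subset\af^n$ of separable monic polynomials of degree $n$. The complement of $V$ is an irreducible divisor. At its generic point $\delta$ the polynomial has one double root and $n-2$ simple roots, so it is a product of coprime factors of degrees $2$ and $n-2$. This factorization lifts to the henselization at $\delta$. By induction $a$ vanishes on the fraction field of the henselization. Hence $a$ extends across $\delta$, and by (M2) it extends to $\af^n$. It is therefore constant. Evaluating it on a reducible separable polynomial over $k$ gives $a=0$.

For $p=2$ we are done, since the degree is a retraction $\Pi\to\zz$. Let $p\ne2$ and let $F$ be a function field. By (Fr3), the composition of $e$ with $\Pi\to GW$ takes the symbol $[t]$ to
$$\langle2\rangle+\langle2t\rangle-2=\langle2\rangle(\langle t\rangle-1).$$
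Let $I\subset GW(F)$ be the augmentation ideal. By \cite{MorW} one has $K_1^{MW}(F)=F^*\times_{I/I^2}I$, with $[t]$ corresponding to $(t,\langle t\rangle-1)$, and this group is generated by the symbols. So our composition is $\langle2\rangle$ times the projection onto $I$. Its kernel consists of the symbols $[t^2]$, and $e$ kills these. Since $\zz\oplus K_1^{MW}(F)\to\Pi(F)$ is surjective, $\Pi(F)\to GW(F)$ is bijective. We conclude by (M2).
\end{proof}

\begin{theorem}\label{main}
Let $k$ be any field, $p$ its exponential characteristic and $\cA$ a category of finite correspondences over $k$. Then for all $K,K'$ in $D(\cA)[1/p]$ the map
$$Hom(K,K')\to Hom(K(1),K'(1))$$
is a bijection.
\end{theorem}
\begin{proof}
We invert $p$ throughout. By (\ref{rq}) and the conservativity of $r$, it is enough to prove that $Q=0$. By Corollary \ref{perf} we may then assume that $k$ is perfect.

Apply Theorem \ref{mod} and (\ref{rq}) to $\cA=Fr$ and put $R=R_{Fr}$. By (Fr1), for every $M$ one has
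$$Q(R\oo M)\cong Q(rlM)\cong rQ_{Fr}(lM)=0.$$
The object $R$ is connective, and $\pi_0\one\to\pi_0R$ is an isomorphism by Lemma \ref{pi0}. Here for $p=2$ we use that $GW[1/2]=\zz[1/2]$ in characteristic $2$. It follows that for $A$ in the heart the composition
$$A\to R\oo A\to\pi_0(R\oo A)$$
is an isomorphism. Thus $A$ is a retract of $R\oo A$, and $Q(A)=0$.

Let $M$ be connective. Since $Q$ kills the heart, one has $Q(M)\cong Q(\tau_{\ge n}M)$ for every $n$. By (M3) the functor $Q$ preserves connective objects. So $Q(M)$ is $n$-connective for every $n$, and it is zero. Connective objects generate $D(Et)$, and therefore $Q=0$.
\end{proof}

Let ${\cal D}$ be a presentably symmetric monoidal stable category with a colimit preserving symmetric monoidal functor $\cS\to{\cal D}$. Then ${\cal D}[T^{-1}]$ is the limit of the tower of functors $\ih(T,-)$ \cite[Cor.~2.22]{Rob}. If cancellation holds in ${\cal D}$, the sequence $(T^{\oo n}\oo M)_n$ is an object of this limit for each $M$. In that case ${\cal D}\to{\cal D}[T^{-1}]$ is fully faithful. We combine this remark with Bachmann's equivalence \cite[Th.~1.1, trivial group]{BacM}
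\begin{equation}\label{bach}
D(Et)[T^{-1}]\cong SH(k).
\end{equation}

\begin{cor}\label{sh}
For every field, $D(Et)[1/p]\cong SH^{eff}(k)[1/p]$. For every $\cA$, the category $D(\cA)[1/p]$ is the category of modules over a commutative algebra in $SH^{eff}(k)[1/p]$.
\end{cor}
\begin{proof}
By Theorem \ref{main} and (\ref{bach}), $D(Et)[1/p]$ embeds into $SH(k)[1/p]$. The image is generated by the smooth schemes. The second assertion then follows from Theorem \ref{mod}.
\end{proof}

The next corollary is due to Ayoub \cite[Annexe~B]{Ayo} in characteristic zero. In positive characteristic Vezzani \cite{Vez} proved the comparison after formally inverting the Frobenius morphisms.

\begin{cor}\label{da}
For every field $k$, the functor $DA^{eff}_{et}(k,\qq)\to DM^{eff}_{et}(k,\qq)$ which adds transfers is an equivalence. In particular, the twist is fully faithful on effective rational \'etale motives without transfers.
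\end{cor}
\begin{proof}
Take $\cA=SmCor(k)$. Let $R$ be a henselian local ring, with strict henselization $R^{sh}$ and Galois group $\Gamma$. The stalk of $B^{et}\langle Y\rangle$ at $R$ is $\zz[Y(R^{sh})]^\Gamma$. So its Nisnevich sheafification is the free \'etale sheaf $\zz_{et}(Y)$. By Lemma \ref{day} and Theorem \ref{mod}, the map $\qq_{et}(Y)\to\qq_{tr}(Y)$ is an $\af^1$-equivalence for the Nisnevich topology, and hence for the \'etale topology.

One has $DM^{eff}_{et}(k,\qq)=DM^{eff}(k,\qq)$ \cite[Lect.~14]{MVW}, and the map above is the unit of the adjunction on $Y$. The functor which forgets transfers is conservative and preserves colimits. So the adjunction is an equivalence, and Theorem \ref{main} applies.
\end{proof}

It remains to show that \'etale transfers and the inversion of $p$ are necessary.

\begin{proposition}\label{nec1}
Let $\cS\to{\cal D}$ be as above. If the twist is fully faithful on ${\cal D}$, then this functor factors through $D(Et)$.
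\end{proposition}
\begin{proof}
The category ${\cal D}$ is a full subcategory of ${\cal D}[T^{-1}]$, closed under colimits. The induced functor $SH(k)\to{\cal D}[T^{-1}]$ takes smooth schemes into ${\cal D}$, and hence takes $SH^{eff}(k)$ into ${\cal D}$. Compose it with the functor $D(Et)\to SH^{eff}(k)$ given by (\ref{bach}).
\end{proof}

The first step of the last proof is the argument with Sylow subgroups used by Bachmann in \cite{BacP}.

\begin{proposition}\label{nec2}
Let $p>1$ and let $\Lambda$ be a subring of $\qq$. The twist is fully faithful on $D(Et)\oo\Lambda$ if and only if $p$ is invertible in $\Lambda$.
\end{proposition}
\begin{proof}
By Theorem \ref{main}, and since $Q$ preserves colimits, we only have to show that cancellation fails for $\Lambda=\zz_{(p)}$. We localize at $p$ throughout. Give the constant sheaf $\zz$ the transfers defined by the degree.

We first show that $\one\to\zz$ is an isomorphism in $D(Et)$. By essentially smooth base change we may assume for this that $k={\bf F}_p$. In odd characteristic the augmentation ideal of $GW$ is killed by $4$. So Lemma \ref{pi0} gives $\Pi=\zz_{(p)}$ for every $p$. Let $E\to X$ be finite \'etale of degree $m$ prime to $p$. The composition $X\to E\to X$ acts as multiplication by $m$ on the restriction to $X$ of each sheaf in the heart. Hence it is an isomorphism.

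Let $\gamma:\cS\to D(Et)$ be left adjoint to the forgetful functor $o$. Let $H$ be a Sylow $p$-subgroup of the symmetric group $\Sigma_n$. The map $B_{et}H\to B_{et}\Sigma_n$ is a finite \'etale cover of degree prime to $p$. Taking the colimit of the transfers over all $X\to B_{et}\Sigma_n$, we see that $\gamma B_{et}H\to\gamma B_{et}\Sigma_n$ is a split epimorphism. In characteristic $p$ the space $B_{et}H$ is $\af^1$-contractible \cite[\S4, Prop.~3.3]{MV}. Hence $\gamma B_{et}\Sigma_n\cong\one$, and $\gamma$ inverts the degree map of commutative monoids $\coprod_nB_{et}\Sigma_n\to{\bf N}$.

The spectrum of a commutative monoid is obtained from its finite powers by colimits and shifts, through the iterated bar construction. So $\gamma o(\one)\to\gamma o(\zz)$ is an isomorphism. Let $J$ be the fiber of $\one\to\zz$. Then $\gamma oJ=0$. Since $oJ$ is a retract of $o\gamma oJ$, we get $J=0$.

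Now suppose that cancellation holds over $k$. Then $End(T)=\zz_{(p)}$, and for $j\ge2$ and all $i$ one has
$$Hom(T^{\oo j},T[i])=Hom(T^{\oo(j-1)},\zz_{(p)}[i])=0.$$
Since $\pp^j/\pp^{j-1}\cong T^{\oo j}$, the group of pointed morphisms $\pp^p\to T$ is free of rank one over $\zz_{(p)}$. It is generated by the extension $c$ of the isomorphism $\pp^1\cong T$. Let $\psi$ be the endomorphism of $\pp^p$ which raises the coordinates to the $p$-th power. Then $c\psi=\lambda c$ for some $\lambda\in\zz_{(p)}$.

Pass to $SH(k)$ by (\ref{bach}) and compose $c$ with the Bott class $T\to KGL$. We get an element
$$f(x)=\pm x+\dots\in K_0(\pp^p)_{(p)}=\zz_{(p)}[x]/(x^{p+1}),\qquad x=[{\cal O}(1)]-1,$$
such that $f((1+x)^p-1)=\lambda f(x)$. The linear terms give $\lambda=p$. Reduction modulo $p$ then gives $x^p=0$ in ${\bf F}_p[x]/(x^{p+1})$, which is false.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGP} A.~Ananyevskiy, G.~Garkusha, I.~Panin. Cancellation theorem for framed motives of algebraic varieties. {\em Adv. Math.} 383 (2021).
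\bibitem{Ayo} J.~Ayoub. L'alg\`ebre de Hopf et les groupes de Galois motiviques d'un corps de caract\'eristique nulle, I. {\em J. Reine Angew. Math.} 693 (2014).
\bibitem{BacF} T.~Bachmann. Cancellation theorem for motivic spaces with finite flat transfers. {\em Doc. Math.} 26 (2021).
\bibitem{BacP} T.~Bachmann. Motivic stable homotopy theory is strictly commutative at the characteristic. arXiv:2111.02320.
\bibitem{BacM} T.~Bachmann. Motivic spectral Mackey functors. arXiv:2205.13926.
\bibitem{CTHK} J.-L.~Colliot-Th\'el\`ene, R.~Hoobler, B.~Kahn. The Bloch--Ogus--Gabber theorem. {\em Fields Inst. Commun.} 16 (1997).
\bibitem{Dru} A.~Druzhinin. Strict homotopy invariance via compactified homotopies and correspondences, and fibres of essentially smooth schemes over one-dimensional base schemes. arXiv:2108.01006.
\bibitem{DK} A.~Druzhinin, H.~Kolderup. Cohomological correspondence categories. {\em Algebr. Geom. Topol.} 20 (2020).
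\bibitem{EHKSY} E.~Elmanto, M.~Hoyois, A.~Khan, V.~Sosnilo, M.~Yakerson. Motivic infinite loop spaces. {\em Camb. J. Math.} 9 (2021).
\bibitem{EHKSY2} E.~Elmanto, M.~Hoyois, A.~Khan, V.~Sosnilo, M.~Yakerson. Framed transfers and motivic fundamental classes. {\em J. Topol.} 13 (2020).
\bibitem{EK} E.~Elmanto, A.~Khan. Perfection in motivic homotopy theory. {\em Proc. Lond. Math. Soc.} 120 (2020).
\bibitem{EKo} E.~Elmanto, H.~Kolderup. On modules over motivic ring spectra. {\em Ann. K-Theory} 5 (2020).
\bibitem{FO} J.~Fasel, P.~A.~{\O}stv{\ae}r. A cancellation theorem for Milnor--Witt correspondences. arXiv:1708.06098.
\bibitem{Gar} G.~Garkusha. Frobenius and perfection in framed motives. arXiv:2611.18212.
\bibitem{Hoy} M.~Hoyois. A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula. {\em Algebr. Geom. Topol.} 14 (2014).
\bibitem{HKO} M.~Hoyois, S.~Kelly, P.~A.~{\O}stv{\ae}r. The motivic Steenrod algebra in positive characteristic. {\em J. Eur. Math. Soc.} 19 (2017).
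\bibitem{MNN} A.~Mathew, N.~Naumann, J.~Noel. Nilpotence and descent in equivariant stable homotopy theory. {\em Adv. Math.} 305 (2017).
\bibitem{MVW} C.~Mazza, V.~Voevodsky, C.~Weibel. {\em Lecture notes on motivic cohomology}. Clay Math. Monogr. 2, 2006.
\bibitem{Mor04} F.~Morel. An introduction to $\af^1$-homotopy theory. {\em ICTP Lect. Notes} XV (2004).
\bibitem{MorW} F.~Morel. Sur les puissances de l'id\'eal fondamental de l'anneau de Witt. {\em Comment. Math. Helv.} 79 (2004).
\bibitem{Mor05} F.~Morel. The stable $\af^1$-connectivity theorems. {\em K-Theory} 35 (2005).
\bibitem{Mor12} F.~Morel. {\em $\af^1$-algebraic topology over a field}. Lecture Notes in Math. 2052, 2012.
\bibitem{MV} F.~Morel, V.~Voevodsky. $\af^1$-homotopy theory of schemes. {\em Publ. Math. IH\'ES} 90 (1999).
\bibitem{Rob} M.~Robalo. $K$-theory and the bridge from motives to noncommutative motives. {\em Adv. Math.} 269 (2015).
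\bibitem{RO} O.~R\"ondigs, P.~A.~{\O}stv{\ae}r. Modules over motivic cohomology. {\em Adv. Math.} 219 (2008).
\bibitem{Ser} J.-P.~Serre. Cohomological invariants, Witt invariants, and trace forms. In {\em Cohomological invariants in Galois cohomology}, Univ. Lecture Ser. 28, 2003.
\bibitem{Sus} A.~Suslin. Motivic complexes over nonperfect fields. {\em Ann. K-Theory} 2 (2017).
\bibitem{SV} A.~Suslin, V.~Voevodsky. Relative cycles and Chow sheaves. In {\em Cycles, transfers, and motivic homology theories}, Ann. of Math. Stud. 143, 2000.
\bibitem{Vez} A.~Vezzani. Effective motives with and without transfers in characteristic $p$. {\em Adv. Math.} 306 (2017).
\bibitem{Voe} V.~Voevodsky. Cancellation theorem. arXiv:math/0202012; {\em Doc. Math.}, Extra Vol. Suslin (2010).
\end{thebibliography}
\end{document}
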